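# Matter transitions for SU(8) and Sp(4)

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a matter transition, a 6D supergravity theory changes its charged spectrum at a superconformal point while keeping its gauge group and tensor multiplets. Transitions that produce three-index antisymmetric matter are known for SU(6) and SU(7). For SU(8), the known candidate passes through a singularity that cannot be resolved. We show that the SU(8) transition exists nevertheless. It passes through a superconformal theory with eight tensor multiplets, and we realize it at finite distance in compact F-theory models over $\mathbb P^2$ and $\mathbb F_4$. We prove that a resolvable transition creating $k$ multiplets in the $\mathbf{56}$ must bring together at least $6k$ multiplets in the $\mathbf{28}$, and we classify the transition points that attain this bound. The main tool is an SL(2)-covariant form of the $I_8$ tuning, which we show to be general. It also gives an Sp(4) transition that creates a half-hypermultiplet in the $\mathbf{48}$.

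## 1 Introduction

Anomaly cancellation does not always fix the charged matter of a 6D supergravity theory. Two theories can have the same gauge group, tensor multiplets and Green–Schwarz couplings, and still have different hypermultiplet representations. In F-theory such theories can sometimes be joined by a path of Weierstrass models through a superconformal point. A local SU(6) example appeared in [2]. Anderson, Gray, Raghuram and Taylor [1] studied these *matter transitions* systematically and constructed them for SU(6), SU(7), Sp(3), SO(12) and SU(3). Transitions to symmetric representations were extended in [3], and related transitions that change the number of tensors were analyzed in [4].

The three-index antisymmetric representation occurs in F-theory for SU(6), SU(7) and SU(8), and the last case has remained unsettled. The SU(8) tuning of [1] suggests a transition in which five $\mathbf{28}$'s come together. Blowing up that point, however, produces a whole curve of non-minimal fibers. No transition is visible in the perturbative heterotic string either. It was left open in [1] whether the tuning is general and whether a valid transition exists. The fiber $I_8$ is also one of the cases not covered by the normal forms of [5]. Non-Tate SU(8) models were revisited in [6], but we know of no later answer to either question.

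In this paper we answer both. The tuning of [1] is locally general away from superconformal points, but it contains a second transition locus that is hard to see in its original variables. This locus involves six $\mathbf{28}$'s, and it is resolvable. A simple example of the transition point is
$$y^2=x^3+3s^2x^2-3\sigma^4s\,x+\sigma^8,\qquad s=\sigma+z^6, \tag{1.1}$$
with SU(8) on $\sigma=0$. We also show that no resolvable transition uses fewer than six $\mathbf{28}$'s, whatever the tuning. The statements about Weierstrass models are derived in full. To translate them into spectra we use the standard F-theory dictionary [2,7,8].

We recall the relevant supergravity spectra in §2. In §3 we give the covariant $I_8$ tuning. In §4 we construct the SU(8) transition, locally and in compact models, and in §5 we prove the lower bound. The Sp(4) transition is described in §6, and §7 concludes. Two technical arguments are given in the appendices.

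## 2 SU(8) and Sp(4) matter in 6D supergravity

Consider an SU(8) factor on a rational curve of self-intersection $n$. The anomaly-free spectra built from the $\mathbf 8$, $\mathbf{28}$ and $\mathbf{56}$ are [1,2]
$$(16+9r)\times\mathbf 8+(n+2-4r)\times\mathbf{28}+r\times\mathbf{56}. \tag{2.1}$$
Neighboring values of $r$ are related by the anomaly equivalence
$$4\times\mathbf{28}+16\times\mathbf 1\ \leftrightarrow\ \mathbf{56}+9\times\mathbf 8. \tag{2.2}$$
Our main example has $n=4$, no tensor multiplets and no other gauge factor. The gravitational anomaly then requires 336 hypermultiplets, and the two complete spectra are
$$6\times\mathbf{28}+16\times\mathbf 8+40\times\mathbf 1\ \leftrightarrow\ \mathbf{56}+2\times\mathbf{28}+25\times\mathbf 8+24\times\mathbf 1. \tag{2.3}$$

Higgsing on one $\mathbf{28}$ gives Sp(4), with $\mathbf{56}\to\mathbf{48}+\mathbf 8$ and $\mathbf{28}\to\mathbf{27}+\mathbf 1$. The spectrum becomes
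$$(16+5q)\times\mathbf 8+(n+1-2q)\times\mathbf{27}+\tfrac q2\times\mathbf{48}, \tag{2.4}$$
with $q=2r$. Since the $\mathbf{48}$ is pseudoreal, odd $q$ also makes sense, and the smallest exchange is
$$2\times\mathbf{27}+10\times\mathbf 1\ \leftrightarrow\ \tfrac12\mathbf{48}+5\times\mathbf 8. \tag{2.5}$$
Twice this exchange was anticipated in [1] from field theory.

## 3 F-theory description of $I_8$ models

### 3.1 F-theory overview

We write the Weierstrass model over a smooth surface $B$ as
$$y^2=x^3-3Fx+g,\qquad \Delta=27(g^2-4F^3).$$
The gauge curve $\Sigma=\{\sigma=0\}$ is always smooth, and $(z,\sigma)$ are local coordinates. We write $F_i$, $g_i$ and so on for the coefficient of $\sigma^i$, and $\nu$ for the order of vanishing at $z=0$. An *$I_8$ model* has $F_0\not\equiv0$, with $\Delta$ vanishing to order 8 on $\Sigma$.

A *(4,6) point* is a point where $F$ and $g$ have multiplicities at least 4 and 6. We can blow it up and divide $F$ and $g$ by the fourth and sixth powers of the exceptional divisor, which preserves the Calabi–Yau condition. A model is *resolvable* if finitely many such steps remove all (4,6) points.

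We will use one test for failure. Give $z$ weight 1 and $\sigma$ weight 3, and let wt denote the lowest weight of a monomial. Then
$$\mathrm{wt}(F)\ge16,\quad \mathrm{wt}(g)\ge24\quad\Longrightarrow\quad\text{the model is not resolvable.} \tag{3.1}$$
To see this, blow up three times, using the chart $\sigma\to z\sigma$ each time. After $j$ steps a monomial $z^i\sigma^l$ of $F$ has become $z^{i+jl-4j}\sigma^l$. If $i+3l\ge16$, this has multiplicity at least 4 for $j=0,1,2$, and is divisible by $z^4$ for $j=3$. The same holds for $g$ with 6 in place of 4. All three blow-ups are therefore forced, and the third exceptional curve consists of (4,6) points.

Tate's algorithm can always be carried out if we allow poles in $z$. Let
$$X=X_0+X_1\sigma+X_2\sigma^2+X_3\sigma^3$$
be the solution of $X^2\equiv F \bmod\sigma^4$ with $X_0=g_0/2F_0$. Shifting $x$ by $X$ gives
$$y^2=x^3+3Xx^2-3\sigma^4Yx+\sigma^8R, \tag{3.2}$$
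where
$$F=X^2+\sigma^4Y,\qquad g=3FX-X^3+\sigma^8R. \tag{3.3}$$
The constant term of (3.2) is divisible by $\sigma^8$ because, modulo $\sigma^8$, the discriminant equals that term times $108X_0^3+O(\sigma)$. The leading coefficient of the discriminant is
$$\Delta_8=27X_0^2\,(4X_0R_0-3Y_0^2). \tag{3.4}$$
The model is in *Tate form* at a point if $X$ is holomorphic there, in which case $Y$ and $R$ are too. Such a point is not a (4,6) point if $X$ has multiplicity at most one.

The gauge algebra is $\mathfrak{su}(8)$ if $X_0=\phi^2$ for a section $\phi$ of $-K_B|_\Sigma$, and $\mathfrak{sp}(4)$ otherwise.

A *branch* of a model $W$ at a point of $\Sigma$ is a holomorphic family $W_t$ of $I_8$ models near that point, with $W_0=W$. We require that the gauge algebra on $\Sigma$ is fixed, and that there are no (4,6) points on $\Sigma$ for $t\ne0$. The curve may move with $t$, since we can let the coordinate $\sigma$ depend on $t$.

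### 3.2 A covariant tuning

The tuning depends on two vectors $v,e\in\mathbb C^2$, a binary cubic and a linear form,
$$C(u)=\gamma_0u_1^3+3\gamma_1u_1^2u_2+3\gamma_2u_1u_2^2+\gamma_3u_2^3,\qquad m(u)=\mu_0u_1+\mu_1u_2 .$$
From these we form the SL(2) invariants
$$D=v_1e_2-v_2e_1,\quad C(v+\lambda e)=a+3b\lambda+3c\lambda^2+d\lambda^3,\quad M_0=m(v),\quad M_1=m(e), \tag{3.5}$$
$$H=\frac{c^2-bd}{D^2},\qquad J=\frac{ad^2-3bcd+2c^3}{D^3},\qquad L=\frac{cM_1-dM_0}{D}. \tag{3.6}$$
The last three are classical covariants evaluated at $e$, and they are polynomials in the data. Indeed, for $e=(0,1)$ they equal
$$\gamma_2^2-\gamma_1\gamma_3,\qquad \gamma_0\gamma_3^2-3\gamma_1\gamma_2\gamma_3+2\gamma_2^3,\qquad \gamma_2\mu_1-\gamma_3\mu_0 .$$
By invariance they are regular away from $e=0$, which has codimension two.

With two further free functions $P(z,\sigma)$ and $Q(z,\sigma)$, the tuning is
$$\begin{aligned}F={}&D^{10}a^2+6D^7ab\,\sigma+3D^4(3b^2+2ac)\sigma^2+6D(3bc-ad)\sigma^3\\&+(9H+D^3M_0)\sigma^4+M_1\sigma^5+P\sigma^6,\end{aligned} \tag{3.7}$$
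$$\begin{aligned}g={}&2D^{15}a^3+18D^{12}a^2b\,\sigma+18D^9(a^2c+3ab^2)\sigma^2+18D^6(3b^3+6abc-a^2d)\sigma^3\\&+27D^3(6b^2c+2ac^2-3abd)\sigma^4+27(6bc^2-3b^2d-2acd)\sigma^5+27J\sigma^6\\&+3\sigma^4\big[D^8aM_0+D^5(aM_1+3bM_0)\sigma+3D^2(bM_1+cM_0)\sigma^2+3L\sigma^3\big]\\&+3P\sigma^6(D^5a+3D^2b\,\sigma)+Q\sigma^8 .\end{aligned} \tag{3.8}$$
Multiplying out shows that (3.3) holds with
$$X=D^5a+3D^2b\,\sigma+\frac{3c}{D}\sigma^2-\frac{3d}{D^4}\sigma^3=\frac{C(D^3v+\sigma e)-4d\sigma^3}{D^4}, \tag{3.9}$$
$$Y=\frac{9d}{D^8}\big(D^6b+2D^3c\,\sigma-d\sigma^2\big)+m(D^3v+\sigma e)+P\sigma^2, \tag{3.10}$$
$$R=Q+\frac{81cd^2}{D^9}+\frac{9dM_1}{D^4}-\frac{9cP}{D}+\Big(\frac{9dP}{D^4}-\frac{27d^3}{D^{12}}\Big)\sigma. \tag{3.11}$$
Hence $\sigma^8$ divides $\Delta$. These are algebraic identities, so they remain true when the data depend on $\sigma$ as well as on $z$.

The SU(8) tuning of [1] is the special case
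$$v=(1,0),\quad e=(2\zeta_4,\delta^2),\quad(\gamma_i)=\big(\tfrac{\tau^2}{12},\tfrac{\zeta_3}9,\tfrac{\omega_1}9,-2\lambda_2\big),\quad(\mu_i)=-\tfrac13(\phi_4,\psi_5),$$
in the notation of that paper. The covariant form lets us use a frame adapted to $e$ instead of $v$. It also allows $v$ to vanish, which we need when taking limits.

### 3.3 Generality of the tuning

The following is proved in Appendix A.

**Result 1.** *(i) At a point of $\Sigma$ that is not a (4,6) point, an $I_8$ model is either in Tate form, or there is an integer $p\ge1$ with*
$$\big(\nu(X_0),\nu(X_1),\nu(X_2),\nu(X_3)\big)=(5p,\,2p,\,-p,\,-4p). \tag{3.12}$$
*The second case occurs exactly when $F$ has multiplicity at least 4 and $g$ has multiplicity 5. We call it an $E_8$ point of order $p$.*

*(ii) Every branch has the form (3.7), (3.8), with $v,e,C,m$ holomorphic in $(z,t)$ and $P,Q$ holomorphic in $(z,\sigma,t)$, including at $t=0$. For small $t\neq0$, the $E_8$ points are the zeros of $D$, and $p$ is the order of the zero.*

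### 3.4 Matter

Substituting (3.9)–(3.11) in (3.4) gives $\Delta_8=27D^6a^2\Delta'$, where
$$\Delta'=81d^2(4ac-3b^2)+18D^5d(2aM_1-3bM_0)-36D^8acP+4D^9aQ-3D^{10}M_0^2. \tag{3.13}$$
At an $E_8$ point, $a,b,c,d$ are nonzero and $ac=b^2$, so $\Delta'\ne0$. Such a point therefore cannot survive an enhancement to $I_9$, in agreement with [1].

For SU(8), $X_0$ is a square and every $p$ is even. We can write $D=\delta^2$, $a=\tau^2$ and $\phi=\delta^5\tau$. The matter at simple zeros is as follows [1,2,7].

| Locus | Enhancement | Matter |
|---|---|---|
| $\delta=0$ | $E_8$ | $\mathbf{56}+\mathbf{28}+\mathbf 8$ |
| $\tau=0$ | $D_8$ | $\mathbf{28}$ |
| $\Delta'=0$ | $A_8$ | $\mathbf 8$ |

On a rational curve this reproduces (2.1) with $r=\deg\delta$.

For a branch at a point, we let $r$ be the number of $\mathbf{56}$'s that approach the point as $t\to0$. By Result 1, $2r=\nu(D|_{t=0})$. A *transition point* is a point with two branches that have different values of $r$.

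## 4 Realization of the SU(8) transition

By (3.9), the obstruction to Tate form is a pole of $X$ at the zeros of $D$. This pole cancels when $d=C(e)$ is divisible by $D^4$ and $c$ by $D$. In [1] the cancellation is arranged by making $e$ vanish. We instead keep $e$ nonzero and let it approach a root of the cubic.

### 4.1 The transition point

Fix $k\ge1$ and a function $h(z)$ with $h(0)\neq0$. Set
$$D=z^{2k},\qquad s=\sigma+D^3h,\qquad I=(s,D^4)\subset\mathbb C\{z,\sigma\}.$$
Consider an SU(8) model in Tate form with
$$X\in I^2,\qquad Y\in I,\qquad \nu(\phi)=6k. \tag{4.1}$$
Since $\sigma=s-D^3h$, we have $\sigma^2\in I$ and $\sigma^3\in I^2$. In particular, (4.1) is unaffected by shifting $x$ by a multiple of $\sigma^4$. The model (1.1) is an example with $k=1$.

**Result 2.** *A model satisfying (4.1) has a branch with $r=0$ and a branch with $r=k$.*

For the first branch, write
$$X=\alpha_2s^2+\alpha_1sD^4+\alpha_0D^8,\qquad Y=\beta_1s+\beta_0D^4. \tag{4.2}$$
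The condition $\nu(X_0)=12k$ says that $\alpha_2$ is a unit, and so $\nu(X_1)=6k$. Now replace $X$ by $X+2t\phi+t^2$ in (3.2). Then $X_0=(\phi+t)^2$. For small $t\ne0$ its zeros are close to $z=0$ but distinct from it, so $X_1\ne0$ there. This is an SU(8) branch in Tate form, and it has $r=0$.

For the second branch, we rewrite the same model using the data
$$e=(0,1),\qquad v=(D,h),\qquad\gamma_3=\kappa D^4 .$$
Then $D^3v+\sigma e=(D^4,s)$, and (3.9), (3.10) become
$$X=\gamma_0D^8+3\gamma_1D^4s+3\gamma_2s^2+\kappa(s^3-4\sigma^3), \tag{4.3}$$
$$Y=9\kappa\big(\gamma_1D^4+2\gamma_2s+\kappa(s^2-2\sigma^2)\big)+\mu_0D^4+\mu_1s+P\sigma^2. \tag{4.4}$$
Every model (4.1) has this form. Take $\kappa=-X_3/3$. Then $X-\kappa(s^3-4\sigma^3)$ is quadratic in $s$ and lies in $I^2$, which determines holomorphic $\gamma_0,\gamma_1,\gamma_2$. The first term of (4.4) lies in $I$, and any element of $I$ can be written as $\mu_0(z)D^4+\mu_1(z)s+P\sigma^2$. Finally $g$ agrees with (3.8) modulo $\sigma^8$, by (3.3), and this determines $Q$.

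In this description
$$a=\gamma_0D^3+3\gamma_1D^2h+3\gamma_2Dh^2+\gamma_3h^3=X_0/D^5$$
has order $2k$. So $\gamma_2$ is a unit, and $a=\tau^2$ with $\nu(\tau)=k$. We now deform a single coefficient:
$$\gamma_3\ \to\ \gamma_3+\frac{2t\tau+t^2}{h^3}. \tag{4.5}$$
This gives $a=(\tau+t)^2$, so the gauge algebra is still $\mathfrak{su}(8)$.

At $z=0$ we have $d=t^2/h^3$ and $g_5=27h^5d^3\neq0$. The origin has become an $E_8$ point of order $2k$. The other zeros of $X_0$ are those of $\tau+t$. There $D$ is small and nonzero and $a=0$, so
$$hb=hb-a=-D(\gamma_2h^2+2\gamma_1Dh+\gamma_0D^2)\ne0 .$$
Hence $X_1\neq0$, and these are not (4,6) points. Thus (4.5) is a branch with $r=k$, which proves Result 2.

### 4.2 The superconformal theory

We now show that the transition point is resolvable under the open condition
$$4\alpha_2R-3\beta_1^2\ne0\quad\text{at the origin.} \tag{4.6}$$
Blow up the origin. Then repeatedly blow up the point where the proper transform of $s=0$ meets the newest exceptional curve, for $8k$ steps in all. This gives a chain $\Theta_1,\dots,\Theta_{8k}$ with self-intersections $-2,\dots,-2,-1$. Along $\Theta_i$, the functions $z$, $s$ and $\sigma$ vanish to orders $1$, $i$ and $\min(i,6k)$. The proper transform of $\Sigma$ meets $\Theta_{6k}$ transversally, and that of $s=0$ meets only $\Theta_{8k}$.

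The Calabi–Yau condition requires us to rescale $x$ and $y$ by orders $2i$ and $3i$ along $\Theta_i$. Away from the proper transform of $s=0$, this is the substitution $x\to s^2x$, $y\to s^3y$. With $u=D^4/s$ and $Z=\sigma^4/s^3$, it gives
$$y^2=x^3+3(\alpha_2+\alpha_1u+\alpha_0u^2)x^2-3Z(\beta_1+\beta_0u)x+RZ^2. \tag{4.7}$$
Along $\Theta_i$, $u$ vanishes to order $8k-i$ and $Z$ vanishes to order
$$n_i=\min(i,\,24k-3i).$$
The coefficients of (4.7) are therefore holomorphic, so every center that we blew up was a (4,6) point.

On all curves but the last, $u=Z=0$. By (4.6), the discriminant near these curves is $Z^2$ times a unit, and the coefficient of $x^2$ is a nonzero constant on them. So $\Theta_i$ carries a split $I_{2n_i}$ fiber and has no (4,6) point.

On the last curve we use the coordinate $\xi=1/u$. The fibration restricts to
$$y^2=x^3+3(\alpha_2\xi^2+\alpha_1\xi+\alpha_0)x^2-3h^4(\beta_1\xi+\beta_0)x+h^8R,$$
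with the coefficients evaluated at the origin. By (4.6), its discriminant has degree exactly 6 in $\xi$. A (4,6) point would need a zero of order 12. This curve thus has neither a gauge algebra nor a (4,6) point, and the resolution is complete.

For $k=1$ the tensor branch is
$$\overset{\mathfrak{su}(2)}{2}\ \ \overset{\mathfrak{su}(4)}{2}\ \ \overset{\mathfrak{su}(6)}{2}\ \ \overset{\mathfrak{su}(8)}{2}\ \ \overset{\mathfrak{su}(10)}{2}\ \ \underset{[\mathrm{SU}(8)]}{\overset{\mathfrak{su}(12)}{2}}\ \ \overset{\mathfrak{su}(6)}{2}\ \ 1 . \tag{4.8}$$
This is one of the 6D SCFTs classified in [9]. The SU(8) on $\Sigma$ gauges the flavor symmetry of the $\mathfrak{su}(12)$ node. Each $\mathfrak{su}(N)$ has $2N$ fundamentals, as anomaly cancellation requires.

We can also track the matter that takes part. At the transition point $\nu(\Delta_8)=36$. On the Tate branch these zeros split into six zeros of $\phi$ and twelve of $\Delta'$. On the other branch they split into one zero of $\delta$, one of $\tau$ and twenty of $\Delta'$. The chain (4.8) has
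$$n_H-n_V+29n_T=448-393+232=287 .$$
This fixes the number of singlets on each side, and the transition is
$$6\times\mathbf{28}+12\times\mathbf 8+23\times\mathbf 1\ \to\ \text{SCFT}\ \to\ \mathbf{56}+2\times\mathbf{28}+21\times\mathbf 8+7\times\mathbf 1. \tag{4.9}$$
The net change is (2.2).

As a check, take $v=(1,0)$ and $e=(\zeta,z^2)$ with $\zeta(0)\neq0$. Then $z^8\mid d$ imposes $\tau(0)=0$ and two conditions on each of $\gamma_1,\gamma_2,\gamma_3$. These seven conditions match the seven singlets in (4.9).

### 4.3 Compact models

We treat two bases together, both with $\Sigma\cdot\Sigma=4$.

- On $\mathbb P^2$, take affine coordinates $(z,D)$ and the conic $\sigma=D-z^2$. Sections of $-iK_B$ are polynomials of degree at most $3i$.
- On $\mathbb F_4$, take toric coordinates $(z,\sigma)$ of degrees $(1,4)$ and set $D=z^2$. Sections of $-iK_B$ are polynomials of weighted degree at most $6i$.

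In both cases put $s=\sigma+D^3$. Let $P$ be a general constant, and $Q$ a general section of $-6K_B-8\Sigma$. We define a path of models $W_\varepsilon$ for small real $\varepsilon$.

For $\varepsilon\ge0$, use the Tate form (3.2) with
$$X=s^2+2\varepsilon D^3+\varepsilon^2,\qquad Y=s+P\sigma^2,\qquad R=Q-3P. \tag{4.10}$$
For $\varepsilon\le0$, use (3.7), (3.8) with $v=(D,1)$, $e=(0,1)$, $C=u_1u_2^2+\eta u_2^3$ and $m=u_2$, where $\eta=2\varepsilon z+\varepsilon^2$. Explicitly,
$$\begin{gathered}a=D+\eta,\quad b=\tfrac23D+\eta,\quad c=\tfrac13D+\eta,\quad d=\eta,\\ M_0=M_1=1,\quad H=\tfrac19,\quad J=\tfrac2{27},\quad L=\tfrac13 .\end{gathered} \tag{4.11}$$
Every term of $F$ and $g$ has an allowed degree on both bases. At $\varepsilon=0$, equations (3.9)–(3.11) turn (4.11) into (4.10), so the two halves of the path meet.

**Result 3.** *The model $W_0$ has exactly one (4,6) point, with tensor branch (4.8). It lies at finite Weil–Petersson distance from both sides. For small $\varepsilon\neq0$ there are no (4,6) points, and the charged spectrum is the left side of (2.3) for $\varepsilon>0$ and the right side for $\varepsilon<0$. On both sides the gauge algebra is $\mathfrak{su}(8)$ over $\mathbb P^2$, and $\mathfrak{su}(8)\oplus\mathfrak{so}(8)$ over $\mathbb F_4$.*

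We check the statements along $\Sigma$ here, and the rest in Appendix B. On $\Sigma$ we have $D=z^2$. In all cases $X_0$ is the square of a polynomial of degree exactly 6, so it does not vanish at $z=\infty$.

At $\varepsilon=0$, the only zero of $X_0=z^{12}$ is the origin. There $s$ is a unit times $\sigma+z^6h(z)$, with $h(0)=1$. So (4.1) holds with $k=1$, and (4.6) holds for general $Q$.

For $\varepsilon>0$, the polynomial $\phi=z^6+\varepsilon$ has six simple zeros. At these, $X_1=-2\varepsilon$ and $Y_0=-\varepsilon$ are nonzero, so they are ordinary $D_8$ points.

For $\varepsilon<0$, we have $\delta=z$ and $\tau=z+\varepsilon$. At the origin, $F$ has multiplicity at least 4 and the lowest term of $g$ is $27\varepsilon^6\sigma^5$, so this is an $E_8$ point. At $z=-\varepsilon$ we find $X_1=-\varepsilon^6+O(\varepsilon^{10})$ and $Y_0=3+\varepsilon^6$, so this is an ordinary $D_8$ point.

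On both sides, $\Delta'$ is nonzero at the zeros of $X_0$. Elsewhere it depends on $Q$ through the term $4D^9aQ$ of (3.13), or $4X_0Q$ in Tate form. By Bertini's theorem its zeros are simple for general $Q$. There are 16 of them for $\varepsilon>0$ and 24 for $\varepsilon<0$, which gives the charged matter in (2.3).

## 5 Constraints on SU(8) transitions

The transition (4.9) involves six $\mathbf{28}$'s, although the net exchange (2.2) consumes only four. We now show that this cannot be improved.

**Result 4.** *Suppose that a resolvable SU(8) model has two branches at a point, with $r$ and $r'=r+k>r$ multiplets in the $\mathbf{56}$. Then*
$$\nu(\phi)\ \ge\ 5r'+k\ \ge\ 6k. \tag{5.1}$$
*If $\nu(\phi)=6k$, then $r=0$ and the model has the form (4.1).*

The first branch has $\nu(\phi)-4r$ multiplets in the $\mathbf{28}$ near the point, which by (5.1) is at least $6k$. Together with Result 2 and §4.2, this shows that the minimum is exactly $6k$, and it classifies the points that attain it.

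To prove (5.1), apply Result 1 to both branches and set $t=0$. The function $X$ depends only on the central model. The first branch shows, through (3.9), that $\nu(X_3)\ge-8r$. From now on we use the data of the second branch, for which $\nu(D)=2r'$. Then
$$\nu(d)=\nu(X_3)+8r'\ge8k,\qquad \nu(a)=2\nu(\phi)-10r'. \tag{5.2}$$

Resolvability limits the vanishing of $e$. The invariants are homogeneous in $e$, with the following degrees.

| Invariants | $a,\ M_0$ | $D,\ b,\ M_1$ | $c,\ H,\ L$ | $d,\ J$ |
|---|---|---|---|---|
| Degree in $e$ | 0 | 1 | 2 | 3 |

If $z^2$ divided $e$, every term of (3.7) would have weight at least 16, and every term of (3.8) weight at least 24. This is excluded by (3.1). So $j=\nu(e)$ is 0 or 1.

After an SL(2) transformation holomorphic in $z$, we may take $e=(0,z^j)$ and $v=(v_1,h)$. Then
$$\nu(v_1)=2r'-j,\qquad\nu(\gamma_3)\ge8k-3j,$$
$$a=\gamma_0v_1^3+3\gamma_1v_1^2h+3\gamma_2v_1h^2+\gamma_3h^3. \tag{5.3}$$
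It follows that $\nu(a)\ge\min(2r'-1,\,8k-3)\ge2k-1$. By (5.2), $\nu(a)$ is even, so $\nu(a)\ge2k$. This is (5.1).

Now suppose $\nu(\phi)=6k$. Then (5.1) forces $r'=k$ and $r=0$. The model is in Tate form, and $\nu(a)=2k$. If $h(0)$ were zero, every term of (5.3) would have order greater than $2k$. So $h$ is a unit.

Suppose that $j=1$. The first, second and fourth terms of (5.3) have order at least $2k$, so the third does too, and $\gamma_2(0)=0$. From
$$b=z(\gamma_1v_1^2+2\gamma_2v_1h+\gamma_3h^2),\qquad c=z^2(\gamma_2v_1+\gamma_3h),\qquad M_1=z\mu_1,$$
we get $\nu(b)\ge2k+1$, $\nu(c)\ge2k+2$ and $\nu(M_1)\ge1$. Equations (3.9) and (3.10) then give
$$\nu(X_0)\ge12,\quad\nu(X_1)\ge7,\quad\nu(X_2)\ge2,\quad\nu(Y_0)\ge6,\quad\nu(Y_1)\ge1 .$$
Thus $\mathrm{wt}(X)\ge8$ and $\mathrm{wt}(Y)\ge4$. By (3.3) and (3.1) the model is not resolvable, a contradiction.

Hence $j=0$, $v=(D,h)$ and $D^4\mid\gamma_3$. Equations (4.3) and (4.4) now show that $X\in I^2$ and $Y\in I$ for $I=(\sigma+D^3h,D^4)$. Since $D$ is $z^{2k}$ times a unit, this is (4.1). The proof of Result 4 is complete.

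The candidate point of [1] has $\nu(\phi)=5$ and $z^2\mid e$, which explains why it cannot be resolved.

There is also a global consequence. At every point of $\Sigma$, the difference $\nu(\phi)-5r'$ is nonnegative. Summing (5.1) over $\Sigma$, a resolvable transition between compact models with a total of $r<r'$ multiplets in the $\mathbf{56}$ requires
$$-K_B\cdot\Sigma\ \ge\ 6r'-r. \tag{5.4}$$
This holds for any base and for smooth $\Sigma$ of any genus. For a rational curve it implies $n\ge4$, so the models of §4.3 have the smallest possible $n$. For $n=3$, the tunings of [1] with $r=0$ and $r=1$ have anomaly-equivalent spectra, but no resolvable matter transition joins them. This does not exclude paths on which $\Sigma$ becomes singular or its gauge algebra changes.

## 6 Matter transitions for Sp(4)

For Sp(4), the functions $D$ and $a$ need not be squares. Deforming them away from squares is the Higgsing SU(8) → Sp(4) of §2. It splits a simple zero of $\delta$ into two $E_8$ points of order one. Since $\mathbf{56}\to\mathbf{48}+\mathbf 8$, each of these carries $\frac12\mathbf{48}$, and the spectrum is (2.4) with $q=\deg D$.

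The smallest exchange (2.5) already occurs on a line in $\mathbb P^2$. Take affine coordinates $(z,\sigma)$, and general polynomials $P$ and $Q$ of degrees 6 and 10. For $\varepsilon\ge0$ use the Tate form with
$$X=z^5+z\sigma^2+\varepsilon,\qquad Y=P\sigma^2,\qquad R=Q-3zP. \tag{6.1}$$
For $\varepsilon\le0$ use the covariant tuning with
$$v=(1,0),\qquad e=(\varepsilon,z),\qquad C=u_1^3+u_1u_2^2,\qquad m=0. \tag{6.2}$$
Here $D=z$ and $(a,b,c,d)=(1,\ \varepsilon,\ \varepsilon^2+\frac13z^2,\ \varepsilon^3+\varepsilon z^2)$. By (3.9)–(3.11), the two models agree at $\varepsilon=0$.

On both sides $X_0$ has a simple zero at $z=\infty$, so the gauge algebra on $\Sigma$ is $\mathfrak{sp}(4)$. For $\varepsilon>0$ all zeros of $X_0$ are simple. For $\varepsilon<0$ the only other zero is $z=0$, where $g_5=27\varepsilon^5$. This is an $E_8$ point of order one. By Appendix B there are no other gauge factors. The charged spectrum therefore changes as
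$$2\times\mathbf{27}+16\times\mathbf 8\ \to\ \tfrac12\mathbf{48}+21\times\mathbf 8. \tag{6.3}$$

At $\varepsilon=0$, the origin is resolved by three toric blow-ups,
$$z\to z\,w_1w_2^2w_3,\qquad\sigma\to\sigma\,w_1w_2^3w_3^2 .$$
The divisors $z,w_1,w_2,w_3,\sigma$ form a chain in this order. After rescaling $x$ and $y$ by the square and cube of $w_1w_2^4w_3^2$, the model is
$$y^2=x^3+3zw_1w_3(z^4w_1^2w_2^2+\sigma^2)x^2-3P\sigma^6w_1^2w_2^2w_3^4\,x+R\sigma^8w_1^2w_3^4 .$$
Here $R$ is a nonzero constant on the exceptional curves. On $w_1=0$, $g$ has multiplicity 2. On $w_2=0$, away from the other two curves, $F\neq0$. On $w_3=0$, $F$ has multiplicity 2 except at two points, where $g$ has multiplicity 4. So no (4,6) point remains.

The three fibers are of types $IV$, $I_0$ and $I_1^*$. The first and last are split, because the constant term is a square. The tensor branch is
$$\overset{\mathfrak{su}(3)}{3}\ \ 1\ \ \overset{\mathfrak{so}(10)}{2}\ \ [\mathrm{Sp}(4)], \tag{6.4}$$
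and by Appendix B this point is also at finite distance.

## 7 Conclusions

### 7.1 Summary of results

**The SU(8) transition.** The exchange (2.2) is realized in compact F-theory models, at finite distance, through the SCFT (4.8). Together with [1], this gives a matter transition for each of SU(6), SU(7) and SU(8).

**A sharp threshold.** Creating $k$ multiplets in the $\mathbf{56}$ at a resolvable point requires at least $6k$ multiplets in the $\mathbf{28}$. The points attaining the bound are exactly the resolvable models of the form (4.1).

**The general $I_8$ tuning.** Equations (3.7) and (3.8) describe locally all $I_8$ models on a smooth curve without (4,6) points, and their one-parameter limits that remain of type $I_8$. They include the Sp(4) models and give the transition (2.5).

### 7.2 Further directions

**Heterotic description.** Up to a constant, $d=C(e)$ is the factor that appears squared in the discriminant of the heterotic K3 found in [1]. On $\mathbb F_4$ with $r=1$ it has degree 8, so that K3 is singular. This is consistent with the absence of the transition for smooth bundles. We have not worked out its description in terms of small instantons on singular K3 surfaces.

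**Larger transition points and four dimensions.** We have not classified the transition points with $\nu(\phi)>6k$. The identities of §3.2 hold over a base of any dimension, but in four dimensions fluxes and the superpotential may obstruct the transition.

## A Generality of the tuning

We prove Result 1. Let $\mathcal O=\mathbb C\{z,t\}$, and consider a branch. The $X_i$ can have poles only along irreducible factors $\pi$ of $F_0$, and $t$ is not such a factor. In this appendix $\nu$ is the order along $\pi$, and "regular" means $\nu\ge0$. The curve $\pi=0$ cannot consist of (4,6) points, since it contains points with $t\ne0$. Part (i) is the case of a constant family, with $\pi=z$.

**Orders of the poles.** By (3.3),
$$X_0^2=F_0,\qquad X_1^3-3F_2X_1=3F_3X_0-g_3 .$$
So $X_0$ and $X_1$ are regular. This is the $I_4$ step of [5]. With $U=X_0+X_1\sigma$, the functions
$$A=\frac{F-U^2}{\sigma^2},\qquad\Gamma=\frac{g-3FU+U^3}{\sigma^4}$$
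are then holomorphic. Expanding (3.3) gives
$$\begin{aligned}A_0&=2X_0X_2,& A_1&=2(X_0X_3+X_1X_2),\\ \Gamma_0&=3X_0X_2^2,&\Gamma_1&=3X_1X_2^2+6X_0X_2X_3,\\ \Gamma_2&=3A_2X_2+3X_0X_3^2-X_2^3,\quad&\Gamma_3&=3(A_3X_2+A_2X_3-X_1X_3^2-X_2^2X_3).\end{aligned}$$
The curve $\pi=0$ would consist of (4,6) points if
$$\nu(X_0),\nu(A_0),\nu(\Gamma_0)\ge2\quad\text{and}\quad\nu(X_1),\nu(A_1),\nu(\Gamma_1)\ge1. \tag{A.1}$$

Suppose first that $X_2$ is regular and $\nu(X_3)=-l<0$. Regularity of $\Gamma_2$ gives $\nu(X_0)\ge2l$. Regularity of $\Gamma_3$ shows that $X_3(A_2-X_2^2-X_1X_3)$ is regular, so $\nu(X_1)\ge l$. Then (A.1) holds, and this case is excluded.

Suppose next that $\nu(X_2)=-p<0$, and write $\approx$ for equality of leading terms. The leading poles in $\Gamma_2$ must cancel, so $3X_0X_3^2\approx X_2^3$. In particular $\nu(X_3)=-l<0$. The leading poles in $\Gamma_3$ must also cancel, so $X_1X_3\approx-X_2^2$. Hence
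$$\nu(X_0)=2l-3p,\qquad\nu(X_1)=l-2p,\qquad\Gamma_1\approx-X_2^4/X_3 .$$
Regularity of $\Gamma_1$ gives $l\ge4p$. All conditions in (A.1) now hold except possibly the one on $\Gamma_1$, so that one must fail. Therefore $l=4p$, which is (3.12).

In this case $F$ has multiplicity at least 4, and $g$ has multiplicity 5 because $\Gamma_1$ is a unit. These multiplicities cannot occur in Tate form. There, multiplicity at least 4 for $F$ forces multiplicity at least 2 for $X$, and so at least 6 for $g$. This proves (i).

**The invariants are holomorphic.** Let $D=\prod\pi^{p}$, where the product runs over the factors at which (3.12) holds. Define $a,b,c,d$ by (3.9). They lie in $\mathcal O$, and none is divisible by a factor of $D$. Set $M_1=F_5$ and $M_0=(F_4-9H)/D^3$, with $H,J,L$ as in (3.6).

By (3.3), the model is given by (3.7), (3.8) with holomorphic $P$ and $Q$. So far $M_0,H,J,L$ could have poles along $D$. Regularity of $g_7$ shows that $L$ is regular. Then $dM_0=cM_1-DL$ shows that $M_0$ is regular. Finally, $F_4$ and $g_6$ show that $H$ and $J$ are regular.

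**The data are holomorphic.** Let $v,e$ be a basis of a two-dimensional space over the fraction field of $\mathcal O$, and define $C$ and $m$ on it by (3.5). Consider the module
$$V=\Big\{\frac{\lambda v+\lambda'e}{D}\ :\ \lambda,\lambda'\in\mathcal O,\ \ D\mid\lambda c+\lambda'd\Big\},$$
which contains $v$ and $e$. Its defining conditions can be tested one irreducible $\pi$ at a time, so $V$ is reflexive. A finitely generated reflexive module over a regular local ring of dimension two is free.

At $\pi\nmid D$, the localization of $V$ has basis $v,e$. At $\pi\mid D$, it has basis $(v-ce/d)/D,\ e$. In the latter basis
$$(\gamma_0,\gamma_1,\gamma_2,\gamma_3)=(J/d^2,\,-H/d,\,0,\,d),\qquad(\mu_0,\mu_1)=(-L/d,\,M_1),$$
and these are regular. So in any basis of $V$, the coefficients of $C$ and $m$ are regular at every $\pi$, and hence lie in $\mathcal O$. The determinant of $v$ and $e$ in this basis is $D$ times a unit, which we remove by rescaling a basis vector.

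Since $D$ and $d$ are coprime, they have no common zero near the origin for $t\neq0$. By (3.9), the $E_8$ points are then the zeros of $D$, with the stated orders. This proves (ii).

## B Gauge algebra and distance in the compact models

**No other gauge factors.** Let $B^\circ$ be the complement of $\Sigma$. For $\mathbb F_4$ we also remove the $-4$ curve, on which general $P$ and $Q$ give the usual $\mathfrak{so}(8)$ with no matter. In our three examples, $B^\circ$ has the homotopy type of $\mathbb{RP}^2$, $S^3/\mathbb Z_4$ or a point. So $H^2(B^\circ,\mathbb Q)=0$.

Let $T$ be the smooth fourfold over $B^\circ$ with fiber coordinates $x,y$, and let $W^\circ\subset T$ be the Weierstrass hypersurface. As $P$ and $Q$ vary, $W^\circ$ moves in a linear system without base points. The corresponding map to projective space has finite fibers: the $Q$ terms determine the point of $B^\circ$, the $P$ terms then determine $x$, and the remaining generator determines $y^2$. By Bertini's theorem the general $W^\circ$ is smooth. There is thus no nonabelian factor and no (4,6) point over $B^\circ$.

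For abelian factors we use the following Lefschetz theorem [10, Part II, §1.2]. If a smooth connected variety of dimension $N$ maps to projective space with finite fibers, then the inclusion of the preimage of a general hyperplane is an isomorphism on $\pi_i$ for $i<N-1$, and is surjective for $i=N-1$. With $N=4$ this gives $H^2(W^\circ,\mathbb Q)=H^2(T,\mathbb Q)=0$.

On a resolution of $W$, every divisor class is therefore a rational combination of the zero section and vertical divisors. Since $h^1(\mathcal O)=0$, the same holds up to linear equivalence. Restricting to the generic elliptic fiber shows that every section is torsion. So there is no U(1) factor.

Smoothness of $W^\circ$ and vanishing of $H^2(W^\circ,\mathbb Q)$ are constructible conditions on $(\varepsilon,P,Q)$. One general choice of $P$ and $Q$ therefore works for all small $\varepsilon$.

**Finite distance.** A Weierstrass model without (4,6) points has compound Du Val singularities, because its restriction to a general curve through any point is minimal in Kodaira's sense. Such singularities are canonical [11]. A compact resolvable model consequently has a resolution of geometric genus one. This applies to $W_\varepsilon$ for all small $\varepsilon$, including $\varepsilon=0$.

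We now use Wang's criterion [12, Theorem 1.1 and §2]. In a semistable degeneration, the geometric genera of the central components sum to at most that of the general fiber. Equality holds if and only if the center is at finite distance in the metric given by the curvature of the Hodge bundle. In our case this is the Weil–Petersson metric, with Kähler potential $-\log\, i\!\int\Omega\wedge\bar\Omega$.

Each half of our paths extends to a holomorphic family over a disc. After a base change, choose a semistable model that dominates this family. Its central fiber contains a component birational to $W_0$, of geometric genus one. Equality holds, and $W_0$ is at finite distance.
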